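\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ndim}{\operatorname{Ndim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{P-adic Nori Theory by Counting Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Larsen gives a criterion, in terms of reduction modulo $p$, for a closed subgroup of $\GL_n(\bbZ_p)$ to have bounded index in the group of integral points of its Zariski closure. We give a short proof by comparing dimensions of spaces of polynomials. It uses neither Hilbert schemes nor Nori's theorems, and it bounds the index by $n^{6n^2}$ for all $p>2n^{3n^2}$.
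\end{abstract}

\maketitle

In \cite[Theorem~7]{La}, Larsen compared two algebraic groups attached to a closed subgroup $\calG$ of $\GL_n(\bbZ_p)$. One is the Zariski closure $G$. The other is the group over $\bbF_p$ which Nori \cite{No} builds from the unipotent elements in the reduction of $\calG$. For large $p$, the dimension of the second is at most that of the first. If the dimensions agree and the radical of $G^\circ$ is unipotent, the index of $\calG$ in $G(\bbQ_p)\cap\GL_n(\bbZ_p)$ is bounded in terms of $n$. Larsen's argument puts all exponentially generated groups into a family of finite type, and uses Hilbert schemes and constructibility theorems to control the special fiber of a flat model of $G$. It also draws on the classification of anisotropic $p$-adic groups, on point counts for algebraic groups over finite fields, and on the main theorems of \cite{No}.

The proof given here (Theorem~\ref{main}) needs none of these tools. Each of the two groups is the closure of a product of $d$ one-parameter unipotent groups, where $d$ is its dimension, so each is parametrized by polynomials of degree less than $n$ in each of $d$ variables. Counting linearly independent polynomials then shows that the integral points of $G^\circ$ occupy at most $(n^3p)^d$ residue classes, and that those lying in $\calG$ occupy at least $(p/n^3)^d$. A similar count replaces Nori's correspondence between groups and Lie algebras. Beyond basic facts on linear algebraic groups, we quote only the theorems of Jordan and Schur--Zassenhaus, and those only for the assertion about $G/G^\circ$.

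From \cite{La} we keep the general plan: climb the congruence filtration, apply Jordan's theorem to the components, and compare two orders modulo $p$. Proposition~\ref{param} is a form of the standard argument of \cite[Proposition~2.2]{Bo}, which Larsen also uses. Counting points through spaces of polynomials is part of the polynomial method; see Nie and Wang \cite[\S2]{NW}. Upper bounds for reductions of general $p$-adic sets are due to Oesterl\'e \cite{Oe}. Up to the values of the constants, Proposition~\ref{finite} follows from Nori's work, which was made effective in \cite[Appendix~A]{SV}. Our direct proof of it includes a case of the Jacobian criterion in large characteristic, found in \cite{DGW} and \cite[Theorem~6]{BMS}. Lemma~\ref{skolem} is Skolem's interpolation method applied to a form of \cite[Lemma~6]{La}; for logarithms of residually unipotent matrices in greater generality, see Finis and Lapid \cite{FL}.

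We fix a positive integer $n$ and a prime $p>2n$. A bar over a matrix or a group of matrices denotes reduction modulo $p$. Let $F$ be a field of characteristic $0$ or $p$. The series $\exp$ and $\log$, truncated after degree $n-1$, are inverse bijections between the nilpotent and the unipotent matrices in $M_n(F)$. For $x$ nilpotent, $t\mapsto\exp(tx)$ is a one-parameter group with derivative $x\exp(tx)$. In characteristic $p$, the unipotent matrices are exactly those of $p$-power order, and they satisfy $u^p=1$. Given a set $N\subset M_n(F)$ of nilpotent matrices, $G_N$ is the smallest algebraic subgroup of $\GL_n$ containing the one-parameter groups $\exp(tx)$, $x\in N$.

By the \emph{partial degree} of a polynomial we mean the largest of its degrees in the individual variables. The polynomials in $d$ variables of partial degree less than an integer $D\ge1$ form a space of dimension $D^d$. A non-zero polynomial over $\bbF_p$ of partial degree less than $p$ defines a non-zero function on $\bbF_p^d$.

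\begin{prop}\label{param}
Let $d=\dim G_N$. There exist $x_1,\ldots,x_d\in N$ such that the morphism
$$\phi\colon\bbA^d\to G_N,\qquad \phi(t_1,\ldots,t_d)=\exp(t_1x_1)\cdots\exp(t_dx_d),$$
has dense image. The entries of $\phi$ are polynomials over $F$ of partial degree at most $n-1$.
\end{prop}

\begin{proof}
We work over an algebraic closure of $F$. For $x_1,\ldots,x_r\in N$, the closure $Y\subset G_N$ of the set of products $\exp(t_1x_1)\cdots\exp(t_rx_r)$ is irreducible of dimension at most $r$. Among the sequences with $\dim Y=r$, which include the empty one, take a longest. Appending any $x\in N$ gives an irreducible variety which contains $Y$ and has dimension at most $r$, and therefore equals $Y$. Hence $Y\exp(tx)=Y$ for all $t$. The closed subgroup $\{g\mid Yg=Y\}$ thus contains $G_N$. As $1\in Y$, we get $Y=G_N$ and $r=d$. The assertion on degrees is clear.
\end{proof}

Over $\bbQ_p$, this parametrization gives an upper bound.

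\begin{prop}\label{upper}
Let $H\subset\GL_n$ be a connected algebraic group of dimension $d$ over $\bbQ_p$ whose radical is unipotent. The reduction $\Delta$ of $H(\bbQ_p)\cap\GL_n(\bbZ_p)$ has order at most $(n^3p)^d$.
\end{prop}

\begin{proof}
Let $F$ be an algebraic closure of $\bbQ_p$. The group $H(F)$ is generated by unipotent elements, because its radical is unipotent and its semisimple quotient is generated by root subgroups \cite[8.1.5]{Sp}, whose elements have unipotent lifts. If $u\in H(F)$ is unipotent, the polynomial map $\exp(t\log u)$ takes values in $H$ at all integers $t$, and hence at all $t$. So $H=G_N$ over $F$, where $N$ is the set of these $\log u$. Let $\phi\colon\bbA^d\to H$ be as in Proposition~\ref{param}.

Choose $R\subset H(\bbQ_p)\cap\GL_n(\bbZ_p)$ mapping bijectively to $\Delta$, and for $a\in R$ put
$$P_a(X)=\prod_{i,j=1}^n\bigl(1-(X_{ij}-a_{ij})^{p-1}\bigr).$$
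The matrix $(P_a(b))_{a,b\in R}$ is congruent to the identity modulo $p$, so it is invertible. The $P_a$ are therefore linearly independent over $F$ as functions on $H$. Since $\phi$ has dense image, the polynomials $P_a\circ\phi$ are linearly independent too. Their partial degrees are at most $n^2(p-1)(n-1)<n^3p$, so there are at most $(n^3p)^d$ of them.
\end{proof}

We turn to subgroups $\Gamma$ of $\GL_n(\bbF_p)$. Write $\Gamma^+$ for the subgroup generated by the unipotent elements of $\Gamma$, and $N(\Gamma)$ for the set of their logarithms. This set is stable under conjugation by $\Gamma$. If $x\in N(\Gamma)$ and $s\in\bbF_p$, then $\exp(sx)$ is a power of $\exp(x)$ and so lies in $\Gamma^+$.

\begin{defn}[\cite{La}]
The \emph{Nori dimension} of $\Gamma$ is $\Ndim(\Gamma)=\dim G_{N(\Gamma)}$. For a subgroup $\calG$ of $\GL_n(\bbZ_p)$, put $\Ndim(\calG)=\Ndim(\bar\calG)$.
\end{defn}

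\begin{prop}\label{finite}
Let $\Gamma$ be a subgroup of $\GL_n(\bbF_p)$ of Nori dimension $d$.
\begin{enumerate}
\item[(a)] We have $|\Gamma^+|\ge(p/n^3)^d$.
\item[(b)] If $p>n^{3d}$, then $N(\Gamma)$ contains $d$ linearly independent matrices.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $d\ge1$. Apply Proposition~\ref{param} to $N(\Gamma)$. As the image of $\phi$ has dimension $d$, some $d$ of its entries, say $f_1,\ldots,f_d\in\bbF_p[t_1,\ldots,t_d]$, are algebraically independent. The products $f^a=f_1^{a_1}\cdots f_d^{a_d}$ are then linearly independent. Since $d\le n^2$, the partial degree of $f^a$ is at most $n^3\max_i a_i$.

There are at least $(p/n^3)^d$ products $f^a$ with $0\le a_i<p/n^3$ for all $i$. They have partial degree less than $p$, so they remain linearly independent as functions on $\bbF_p^d$. Each of these functions factors through $\phi\colon\bbF_p^d\to\Gamma^+$, and the functions on $\Gamma^+$ form a space of dimension $|\Gamma^+|$. This gives (a).

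For (b), let $K=\bbF_p(f_1,\ldots,f_d)$. Suppose that $1,t_j,\ldots,t_j^{p-1}$ are linearly independent over $K$ for some $j$. For every $k\ge1$, the polynomials $t_j^bf^a$ with $0\le b<p$ and $0\le a_i<k$ are then linearly independent over $\bbF_p$, whence
$$pk^d\le(p+n^3k)^d.$$
Letting $k\to\infty$ contradicts $p>n^{3d}$. So every $t_j$ is algebraic of degree less than $p$ over $K$, and in particular separable. A derivation $\sum_j c_j\,\partial/\partial t_j$ of $\bbF_p(t_1,\ldots,t_d)$ which kills all the $f_i$ must therefore kill all the $t_j$, and so be zero. In other words, $J=\det(\partial f_i/\partial t_j)$ is a non-zero polynomial.

The partial degree of $J$ is at most $d(n-1)<n^3<p$, so $J(s)\ne0$ for some $s\in\bbF_p^d$. The $d$ matrices $(\partial\phi/\partial t_j)(s)$ are then linearly independent. By the product rule,
$$\frac{\partial\phi}{\partial t_j}(s)\,\phi(s)^{-1}=\gamma_jx_j\gamma_j^{-1},
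\qquad \gamma_j=\exp(s_1x_1)\cdots\exp(s_{j-1}x_{j-1}).$$
As $\gamma_j\in\Gamma$, the $\gamma_jx_j\gamma_j^{-1}$ are $d$ linearly independent elements of $N(\Gamma)$.
\end{proof}

The next lemma connects the two characteristics.

\begin{lem}\label{skolem}
Let $G\subset\GL_n$ be an algebraic group over $\bbQ_p$, and let $h\in G(\bbQ_p)\cap\GL_n(\bbZ_p)$ have unipotent reduction. Then $h\in G^\circ(\bbQ_p)$, and the series $\log h=\sum_{k\ge1}(-1)^{k-1}(h-1)^k/k$ converges to an element of $\Lie(G)\cap M_n(\bbZ_p)$ whose reduction is $\log\bar h$. Moreover,
\begin{equation}\label{power}
h^{p^m}\equiv1+p^m\log h\pmod{p^{m+1}}\qquad(m\ge1).
\end{equation}
\end{lem}

\begin{proof}
Put $y=h-1$. Then $y^k$ is divisible by $p^{\lfloor k/n\rfloor}$, while $v_p(k!)\le k/(p-1)\le k/(2n)$. For $k\ge n$ we have $\lfloor k/n\rfloor>k/(2n)$, and for $k<n$ the integer $k!$ is prime to $p$. So the matrices $y^k/k!$ are integral, are divisible by $p$ when $k\ge n$, and tend to $0$. It follows that
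$$E(t)=\sum_{k\ge0}t(t-1)\cdots(t-k+1)\,\frac{y^k}{k!}=1+t\log h+\cdots$$
is a power series in $t$ with coefficients in $M_n(\bbZ_p)$ tending to $0$, and that $\log h$ reduces to $\log\bar h$. By the binomial theorem, $E(j)=h^j$ for integers $j\ge0$. Taking $j=p^m$ gives \eqref{power}.

Let $e=|G/G^\circ|$, and let $P$ be any polynomial over $\bbQ_p$ in the matrix entries which vanishes on $G^\circ$. The power series $P(E(t))$ converges on $\bbZ_p$ and vanishes at the points $ep^m$, which accumulate at $0$. It is therefore zero. Its value at $t=1$ is $P(h)$, and its coefficient of $t$ is the derivative of $P$ at the identity in the direction $\log h$. Since both vanish for every such $P$, we have $h\in G^\circ(\bbQ_p)$ and $\log h\in\Lie(G)$.
\end{proof}

Jordan's theorem \cite[(36.13)]{CR} provides a constant $B_n$ such that every finite subgroup of $\GL_n$ over a field of characteristic zero has a normal abelian subgroup of index at most $B_n$. We can now prove Larsen's theorem, with explicit values for its other two constants.

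\begin{thm}\label{main}
Let $p>2n^{3n^2}$ be prime, and let $G\subset\GL_n$ be the Zariski closure of a closed subgroup $\calG$ of $\GL_n(\bbZ_p)$. Then $\Ndim(\calG)\le\dim G$. In case of equality, the following hold.
\begin{enumerate}
\item The group $\calG$ is open in $G(\bbQ_p)$.
\item The order of $G/G^\circ$ is prime to $p$, and some normal abelian subgroup of $G/G^\circ$ has index at most $B_n$.
\item If the radical of $G^\circ$ is unipotent, then
$$[G(\bbQ_p)\cap\GL_n(\bbZ_p):\calG]\le n^{6n^2}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Gamma=\bar\calG$, $d=\Ndim(\calG)$, and $\calH=G(\bbQ_p)\cap\GL_n(\bbZ_p)$. Write $\calH_m$ for the kernel of reduction modulo $p^m$ on $\calH$, and $\calG^\circ$, $\calH^\circ$ for the intersections of $\calG$, $\calH$ with $G^\circ(\bbQ_p)$. The $\bbZ_p$-module $L=\Lie(G)\cap M_n(\bbZ_p)$ is a direct summand of $M_n(\bbZ_p)$ of rank $\dim G$, so its reduction $\bar L\subset M_n(\bbF_p)$ has dimension $\dim G$.

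By Proposition~\ref{finite}(b), there are $g_1,\ldots,g_d\in\calG$ with unipotent reductions such that the $\log\bar g_i$ are linearly independent. By Lemma~\ref{skolem}, these logarithms lie in $\bar L$. Hence $d\le\dim G$.

Assume now that $d=\dim G$, so that the $\log\bar g_i$ span $\bar L$. Let $m\ge1$ and $h\in\calH_m$. As $p$ is odd, the logarithm series gives $\log h\equiv h-1\pmod{p^{m+1}}$, and therefore $p^{-m}\log h\in L$ by Lemma~\ref{skolem}. Choose integers $a_i$ with $p^{-m}\log h\equiv\sum_i a_i\log g_i\pmod p$. By \eqref{power},
$$h\equiv1+p^m\sum_i a_i\log g_i\equiv g_1^{a_1p^m}\cdots g_d^{a_dp^m}\pmod{p^{m+1}}.$$
Thus $\calH_m\subset\calG\calH_{m+1}$ for all $m\ge1$. Since $\calG$ is closed, it contains the open subgroup $\calH_1$ of $G(\bbQ_p)$. This proves (1).

As $\calG$ is Zariski-dense in $G$, it maps onto $G/G^\circ$. Let $\calP\subset\calG$ be the inverse image of a Sylow $p$-subgroup of $\Gamma$, and let $\calN$ be its normalizer in $\calG$. Lemma~\ref{skolem} gives $\calP\subset\calG^\circ$, so $\calG=\calG^\circ\calN$ by the Frattini argument in $\Gamma$. Now $\calP$ is a closed normal pro-$p$ subgroup of the profinite group $\calN$, of finite index prime to $p$. By the Schur--Zassenhaus theorem \cite[\S2.3]{RZ}, such a subgroup has a complement. This complement is a finite subgroup of $\GL_n(\bbQ_p)$, of order prime to $p$, which maps onto $G/G^\circ$. Applying Jordan's theorem to it, we obtain (2).

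Finally, $\calH=\calG\calH^\circ$, so $[\calH:\calG]=[\calH^\circ:\calG^\circ]$. Because $\calH_1\subset\calG$, this index is unchanged by reduction modulo $p$. The reduction of $\calG^\circ$ contains $\Gamma^+$, by Lemma~\ref{skolem}. If the radical of $G^\circ$ is unipotent, Propositions~\ref{upper} and~\ref{finite}(a) therefore give
$$[\calH:\calG]\le\frac{|\overline{\calH^\circ}|}{|\Gamma^+|}\le\frac{(n^3p)^d}{(p/n^3)^d}=n^{6d}\le n^{6n^2},$$
which is (3).
\end{proof}

\end{document}
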